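# Maximal velocity and abundance of the nonclassical edge states at a magnetic step

Claude

*Autonomous unpublished manuscript*

**Abstract.** At a step where the magnetic field changes sign, some electron states travel against the classical snake orbits. We determine how fast they can move and how often they occur. An exact expression for the group velocity leads to a bound on the backward velocity for all bands, wave vectors and field strengths. The largest backward velocity grows with the energy as $E^{1/6}$, with a prefactor given by Airy functions. The bound and its first correction are optimal for the symmetric step and for every irrational ratio of the two fields. We also calculate, for every ratio, the fraction of energies at which such a state exists. It is always positive, and it drops discontinuously when a background field is applied to the symmetric step.

## I. INTRODUCTION

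A two-dimensional electron gas in a perpendicular magnetic field which changes sign along a line conducts along that line by means of snake states [1,2]. Reijniers and Peeters [3] compared these states with the classical orbits for an abrupt step. From numerical spectra and expansions at large wave vector they found states of negative velocity, to which no classical orbit corresponds. Such states were later interpreted through tunnelling between cyclotron orbits on the two sides of the edge [4].

Much has since been proved about the individual bands. For the symmetric step each even band has a single minimum and the odd bands are monotonic [5,6]. For unequal fields, Hislop, Popoff, Raymond and Sundqvist [7] obtained the exponentially small tail of every band, and Assaad and Kachmar [8] showed that the lowest band has a unique nondegenerate minimum. These results concern the sign of the velocity or the behaviour of a fixed band. To our knowledge, the only bound on the backward velocity valid for all bands is the trivial one, $|v|<\sqrt{2E}$.

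Orbits which graze an edge are commonly described with Airy functions. This was done for hard walls and mixed boundary conditions in Refs. [9–11], and for the symmetric double parabola in Ref. [12]. Semiclassical velocities at a hard edge were studied in Ref. [13]. We borrow the Airy description, but we need it for two unequal wells and with errors which are uniform in the ratio of the fields.

Here we show that the largest backward velocity at a given step grows exactly as $E^{1/6}$. The main result is the inequality (15), which covers every state of every sign-changing step and is optimal to two orders. We also find the fraction of Fermi energies at which the edge carries a backward state.

Section II fixes the model. In Sec. III we derive the exact velocity and compare it with the classical one. The bound is proved in Sec. IV. In Sec. V we locate the negative velocity states in the spectrum, and in Sec. VI we deduce the optimality of the bound and the effect of a background field.

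## II. THEORETICAL APPROACH

We use the dimensionless units of Ref. [3]. The field is $B_z=-a$ for $x<0$ and $B_z=b$ for $x>0$, with $0<a\le b$. For a step $\pm B_0$ in a background field $0\le B<B_0$ one has $a=B_0-B$ and $b=B_0+B$. A state $e^{-iky}\phi(x)$, with $\phi$ real, obeys

$$-\phi''+(xB_z-k)^2\phi=u^2\phi,\qquad u=\sqrt{2E},\tag{1}$$

and has group velocity $v=-\partial E/\partial k$.

Let $c$ stand for $a$ on the left and for $b$ on the right, and put $\xi=k-c|x|$. On either side $\xi\le k$ and

$$c^2\,\partial_\xi^2\phi=(\xi^2-u^2)\phi .\tag{2}$$

We write $\dot\phi=d\phi/d|x|=-c\,\partial_\xi\phi$ for the outward derivative and define

$$D(\xi)=(\xi^2-u^2)\phi^2-\dot\phi^2,\qquad Q_c(\xi)=2\int_{-\infty}^{\xi}\phi^2\,d\xi' .\tag{3}$$

Then $dD/d\xi=2\xi\phi^2$, and the edge value $D=D(k)$ is the same on both sides. The Hellmann–Feynman relation $v=-\langle\xi\rangle$ gives $|v|<u$, as well as the known boundary formula [6,8]

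$$v=-\frac{(a+b)\,D}{b\,Q_a(k)+a\,Q_b(k)} .\tag{4}$$

The velocity is negative precisely when $D>0$. This requires $\phi(0)\neq0$ and $k>u$, since $u^2>k^2$ whenever $k\le0$.

## III. EXACT GROUP VELOCITY

### A. Normalization integral

The integrals $Q_c$ can be expressed through the local values of $\phi$ and $\dot\phi$. Introduce

$$f_c(s)=\int_0^\infty\frac{c\,d\tau}{2\sinh c\tau}\,e^{-u^2\tau-\frac14cs^2\coth c\tau},\qquad g_c(\xi)=\int_0^\infty e^{\xi s}f_c(s)\,ds .\tag{5}$$

The first integrand is $2\pi e^{-u^2\tau}$ times the heat kernel of a planar oscillator. Hence $(sf_c')'=s(u^2+c^2s^2/4)f_c$, with $sf_c'\to-1$ at $s=0$ and Gaussian decay at infinity. Multiplying by $e^{\xi s}$ and integrating by parts twice, we find

$$\tfrac14c^2g_c'''-(\xi^2-u^2)g_c'-\xi g_c=1 .\tag{6}$$

It follows that

$$Q_c(\xi)=g_c\,\dot\phi^2+c\,g_c'\,\phi\dot\phi+\left[\tfrac12c^2g_c''-(\xi^2-u^2)g_c\right]\phi^2 .\tag{7}$$

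Indeed, by Eqs. (2) and (6) the derivative of the right hand side is $2\phi^2$, and both sides vanish at $\xi=-\infty$. At a zero of $\phi$, Eq. (7) is equivalent to a formula of Elbert and Muldoon [14], which rests on a Nicholson-type integral of Durand [15].

Inserting Eq. (7) in Eq. (4), we obtain for every state with $v\ne0$

$$\frac1v=\frac{bg_a+ag_b}{a+b}+\frac{ab}{a+b}\,\frac{(g_b'-g_a')\phi\phi'+\frac12(ag_a''+bg_b'')\phi^2}{\phi'^2+(u^2-k^2)\phi^2},\tag{8}$$

where $g_c$ is taken at $k$ and $\phi$ at $x=0$.

### B. Classical picture

Let $p^2=u^2-k^2>0$, so that the classical orbit crosses the edge. For $c\to0$ the kernel becomes the Bessel function $f_0=K_0(us)$, and

$$g_0(k)=\int_0^\infty\frac{dt}{u\cosh t-k}=\frac{\arccos(-k/u)}{p}=\frac1{v_{\rm cl}} .\tag{9}$$

Here $v_{\rm cl}$ is the time average of $-\xi$ over the snake orbit, which is its drift velocity.

The quantum corrections can be bounded explicitly. From $1-y^2/6\le y/\sinh y\le1$ and $0\le y\coth y-1\le y^2/3$ we get

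$$0\le f_0-f_c\le\frac{c^2}{24}\left[\frac{s^2}{u^2}K_2(us)+\frac{s^3}{u}K_1(us)\right].\tag{10}$$

We insert $K_n(y)=\int_0^\infty e^{-y\cosh t}\cosh nt\,dt$ and use $\cosh t/(u\cosh t-k)\le2u/p^2$. This gives

$$0\le g_0-g_c\le\frac{8c^2u^2}{3p^6}g_0,\qquad 0\le g_0'-g_c'\le\frac{20c^2u^3}{p^8}g_0,\qquad 0\le g_c''\le\frac{8u^2}{p^4}g_0 .$$

The last denominator in Eq. (8) is at least $2p|\phi\phi'|$ and at least $p^2\phi^2$. The corrections from $g_c$ and $g_c''$ have opposite signs. Therefore

$$\left|\frac{v_{\rm cl}}{v}-1\right|\le\left(4+\frac{10\,bu}{p^3}\right)\frac{ab\,u^2}{p^6}.\tag{11}$$

The classical velocity is thus accurate in every band as soon as $p\gg(bu)^{1/3}$. The same scale governs the negative velocities.

## IV. NEGATIVE VELOCITY STATES

Define

$$\sigma_c=(2cu)^{1/3},\qquad \epsilon_c=(\sigma_c/u)^2=(c/E)^{2/3},\qquad r=(a/b)^{1/3},\tag{12}$$

and abbreviate $\sigma=\sigma_b$ and $\epsilon=\epsilon_b$. With

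$$P(z,\mu)=[\mathrm{Ai}'(z)+\mu\,\mathrm{Ai}(z)]^2+[\mathrm{Bi}'(z)+\mu\,\mathrm{Bi}(z)]^2\tag{13}$$

we set

$$\Gamma(z,\mu)=\frac{(1+r^3)(z-\mu^2)}{\pi^2\left[r^3P(z,\mu)+rP(z/r^2,-\mu/r)\right]},\qquad \gamma=\gamma(r)=\max_{R}\Gamma ,\tag{14}$$

where $R$ is the region $z>\mu^2$.

Our main result is the following. *There is an absolute constant $K$ such that, for all $0<a\le b$, all bands and all $k$,*

$$\boxed{\;-v\le(1+K\epsilon)\left[\frac1{\gamma\sigma}+\frac1u\right]^{-1}.\;}\tag{15}$$

The right hand side equals $\gamma\sigma(1+K\epsilon)/(1+\gamma\sqrt\epsilon)$. Consequently

$$-v<\gamma\sigma=\sqrt2\,\gamma\,b^{1/3}E^{1/6}\tag{16}$$

whenever $E>(K/\gamma)^3b$. If $\gamma^2>K$, the remaining energies have $\gamma\sigma>u$, and Eq. (16) holds for all states. By Eq. (20) below, this is the case for all sufficiently small $a/b$.

In this section $C$ and the constants implied by $O(\cdot)$ are absolute.

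### A. The constant $\gamma$ and its limiting behaviour

The Airy modulus $M$ is given by [16, Eq. 9.11.4]

$$M^2(z)=\mathrm{Ai}^2(z)+\mathrm{Bi}^2(z)=\pi^{-3/2}\int_0^\infty t^{-1/2}e^{zt-t^3/12}\,dt .\tag{17}$$

Thus $\mu_*=M'/M$ is positive. For large $z$ one has $M^2\sim e^{4z^{3/2}/3}/(\pi\sqrt z)$ and $\mu_*=\sqrt z-1/(4z)+O(z^{-5/2})$. Since the Wronskian of Ai and Bi is $1/\pi$,

$$P(z,\mu)=M^2(\mu+\mu_*)^2+(\pi M)^{-2}.\tag{18}$$

In particular $P\ge M'^2$ for $\mu\ge0$. One of the two terms in the denominator of $\Gamma$ is therefore exponentially large as $z\to\infty$, so the maximum in Eq. (14) exists.

Put $j=M'/M^2$. Equation (18) gives $\mu_*^2-\mu^2\le2\mu_*|\mu+\mu_*|\le j(1+P)$. Hence, for $z\ge0$ and all real $\mu$,

$$z-\mu^2\le h(z)+j(z)P(z,\mu),\qquad h=z-\mu_*^2+j .\tag{19}$$

For large $z$, $h\sim1/(2\sqrt z)$ and $j$ is exponentially small.

For a strongly asymmetric step we find

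$$\gamma\sim\frac{1}{2\pi^2P_0}\left[\frac{2b}{a\ln(b/a)}\right]^{1/3}\quad(a/b\to0),\qquad P_0=P(0,0)=4\,\mathrm{Ai}'(0)^2 .\tag{20}$$

To prove this, write $y=z/r^2$ and $y_r=[\frac32\ln(1/r)]^{2/3}$. The right hand side of Eq. (20) is then $\gamma_0=1/(2\pi^2P_0r\sqrt{y_r})$. Fix a small $\eta>0$. At $y=(1+\eta)y_r$ and $\mu=r\mu_*(y)$ we have $rM(y)\to\infty$, and so $\Gamma\sim\gamma_0/\sqrt{1+\eta}$.

For the upper bound there are three cases.

1. If $\mu\le0$, then $\Gamma\le2ry/[\pi M'(y)]^2=O(r)$.
2. If $y\le(1-\eta)y_r$, then $\Gamma\le2ryM^2(y)=o(\gamma_0)$.
3. Otherwise $P(z,\mu)\ge P(z,0)\ge P_0$, because $\partial_zP(z,0)=z(M^2)'\ge0$. Equation (19) at the point $(y,-\mu/r)$ then gives $\Gamma\le[1+o(1)]\gamma_0/\sqrt{1-\eta}$.

Letting $\eta\to0$ proves Eq. (20). As $\gamma(r)$ is also positive and lower semicontinuous, it has a positive lower bound $\gamma_{\min}$ on $0<r\le1$.

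### B. Wavefunction in the barrier

We now assume that $\epsilon$ is smaller than a small absolute constant $\epsilon_0$. For $\xi\ge u$ define $z_c$ and $\chi$ by

$$\tfrac23z_c^{3/2}=\frac1c\int_u^\xi\sqrt{t^2-u^2}\,dt,\qquad \xi^2-u^2=\chi^2\sigma_c^2z_c ,$$

so that $c\,dz_c/d\xi=\chi\sigma_c$. Both $\chi$ and $\epsilon_cz_c$ depend on $\xi/u$ only. Their behaviour at $\xi/u=1$ and at infinity shows that $\chi$ and $\xi/u$ are $1+O(\epsilon_cz_c)$ and that $d\ln\chi/d\xi=O(1/u)$. Moreover $\chi\ge1$.

The solution of Eq. (2) which decays at $\xi=-\infty$ is the parabolic cylinder function $U(-E/c,-\sqrt{2/c}\,\xi)$. The connection formula [16, Eq. 12.2.15] and Olver's uniform expansions ([17] and [16, Sec. 12.10(vii)]) give

$$\phi=N_c\,\chi^{-1/2}\Psi_c(z_c),\qquad \Psi_c=\mathcal A\cos\theta_c+\mathcal B\sin\theta_c,\qquad\theta_c=\pi\left(\frac12-\frac Ec\right).\tag{21}$$

Here $N_c$ is a constant, and $\mathcal A,\mathcal A',\mathcal B,\mathcal B'$ equal $\mathrm{Ai},\mathrm{Ai}',\mathrm{Bi},\mathrm{Bi}'$ up to factors $1+O(\epsilon_c^{3/2})$, uniformly for $z_c\ge0$. Differentiation yields

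$$\dot\phi=-N_c\sigma_c\chi^{1/2}\left[\Psi_c'+O(\epsilon_c)\Psi_c\right].\tag{22}$$

We first evaluate $Q_c$ at the turning point $\xi=u$. A Gaussian integration in Eq. (5) gives

$$G(\xi)\equiv g_c(\xi)+g_c(-\xi)=\sqrt\pi\int_0^\infty\frac{e^{\xi^2T-u^2\tau}\,d\tau}{\sqrt T\cosh c\tau},\qquad T=\frac{\tanh c\tau}{c}.$$

At $\xi=u$ the exponent is $-(u^2/c)(c\tau-\tanh c\tau)$. With $\tau=t/\sigma_c^2$ its leading term is $-t^3/12$, and corrections come in powers of $(c\tau)^2=\epsilon_ct^2/4$. The first two derivatives bring down the factors $2uT$ and $4u^2T^2+2T$, in which $2T$ is of relative order $\epsilon_c$. Laplace's method and Eq. (17) therefore give

$$c^n\,G^{(n)}(u)=\pi^2\sigma_c^{n-1}(M^2)^{(n)}(0)\,[1+O(\epsilon_c)],\qquad n=0,1,2 .$$

By Eq. (10), $g_c(-u)=1/u+O(c^2/u^5)$, $g_c'(-u)=O(u^{-2})$ and $g_c''(-u)=O(u^{-3})$. Of these, only the term $1/u$ exceeds the error above. Equation (7) becomes

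$$Q_c(u)=\pi^2\sigma_c\left[(\mathrm{Ai}'\,\phi+\mathrm{Ai}\,\dot\phi/\sigma_c)^2+(\mathrm{Bi}'\,\phi+\mathrm{Bi}\,\dot\phi/\sigma_c)^2\right][1+O(\epsilon)]-\dot\phi^2/u,$$

with the Airy functions taken at zero. Let $\dot\phi_t$ denote $\dot\phi$ at the turning point. Using Eqs. (21) and (22), we arrive at

$$Q_c(u)=\sigma_cN_c^2[1+O(\epsilon)]-\dot\phi_t^2/u,\qquad\dot\phi_t^2=O(\sigma_c^2N_c^2).\tag{23}$$

Next consider a negative velocity state, normalized to $\phi(0)=1$. From now on $\chi$ and $z_c$ are taken at the edge, where $z_b\equiv z$ and $z_a=z/r^2$. Put

$$\nu=\frac{\phi'(0)}{\chi\sigma},\qquad\nu_b=\nu,\qquad\nu_a=-\nu/r .$$

Then $D=\chi^2\sigma^2(z-\nu^2)>0$, so that $|\nu_c|<\sqrt{z_c}$. By Eq. (22), $-\Psi_c'/\Psi_c=\nu_c+O(\epsilon_c)$.

This excludes a cancellation between the two terms of $\Psi_c$. To see it, we solve for $\cos\theta_c$ and $\sin\theta_c$ in terms of $\Psi_c$ and $\Psi_c'$. The logarithmic derivatives of Ai and Bi are $O(\sqrt{1+z_c})$ and their product is $\mathrm{Ai}\,\mathrm{Bi}=O(1/\sqrt{1+z_c})$. Hence

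$$|\cos\theta_c|\,\mathrm{Ai}+|\sin\theta_c|\,\mathrm{Bi}\le C|\Psi_c| .$$

The pure Airy combination $\psi_c=\mathrm{Ai}\cos\theta_c+\mathrm{Bi}\sin\theta_c$ thus equals $\Psi_c[1+O(\epsilon_c^{3/2})]$ at the edge. Since $\epsilon_cz_c=\epsilon z$, we also have

$$\mu_c\equiv-\psi_c'/\psi_c=\nu_c+O\!\left(\epsilon_c(1+\sqrt{\epsilon z})\right).\tag{24}$$

The Wronskian gives

$$\cos\theta_c=\pi\psi_c(\mathrm{Bi}'+\mu_c\mathrm{Bi}),\qquad\sin\theta_c=-\pi\psi_c(\mathrm{Ai}'+\mu_c\mathrm{Ai}).\tag{25}$$

Therefore $N_c^2=\chi/\Psi_c^2=\pi^2\chi P_c\,[1+O(\epsilon)]$, where $P_c=P(z_c,\mu_c)$.

Finally, $dD/d\xi=2\xi\phi^2$ implies $Q_c(k)-Q_c(u)=(D+\dot\phi_t^2)/\xi_c$ for some $\xi_c\in[u,k]$. We add this to Eq. (23) and insert the sum in Eq. (4). For some $\bar\xi\in[u,k]$ the result is

$$\frac1{|v|}=\frac{1+O(\epsilon)+O\!\left(\sqrt\epsilon\,(1-u/k)\right)}{\sigma Y}+\frac1{\bar\xi},\qquad Y=\frac{\chi(1+r^3)(z-\nu^2)}{\pi^2(r^3P_b+rP_a)} .\tag{26}$$

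### C. Upper bound on the velocity

For small $r$ the quantity $P_a$ is very sensitive to $\mu_a$, so we leave its arguments unchanged and define $\mu=-r\mu_a$. Since $\epsilon_a=r^2\epsilon$, Eq. (24) gives

$$\mu=\nu+O\!\left(r^3\epsilon(1+\sqrt{\epsilon z})\right),\qquad z-\nu^2=z-\mu^2+O\!\left(r^3\epsilon(1+z)\right).\tag{27}$$

The factor $r^3$ in the error matches the one in front of $P_b$. This is what makes the bound uniform in $a/b$.

Consider first thick barriers, $z\ge1$. On a side with $\nu_c\ge0$, Eq. (24) gives $\mu_c\ge-\mu_*(z_c)/2$, and then $P_c\ge M'(z_c)^2/4$ by Eq. (18). If this is the left side,

$$Y\le C\,\frac{(1+z_a)^2}{M'(z_a)^2}.$$

If it is the right side, we use Eq. (27) together with Eq. (19) at $(z_a,\mu_a)$. They give $z-\nu^2\le Cr^3(1+z)+r^2j(z_a)P_a$, so that

$$Y\le C\,\frac{(1+z)^2}{M'(z)^2}+C(1+z_a)\,j(z_a).$$

As $z_a\ge z$, in both cases $Y\to0$ for $z\to\infty$, uniformly in $r$ and $\epsilon$. By Eq. (26) there is an absolute constant $Z$ such that $z>Z$ implies

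$$\frac1{|v|}\ge\frac1{\gamma_{\min}\sigma}+\frac1\sigma\ge\frac1{\gamma\sigma}+\frac1u .$$

For $z\le Z$, each of $\chi$, $k/u$ and $P_b/P(z,\mu)$ is $1+O(\epsilon)$, and $P_b$ is bounded away from zero. Equations (26) and (27) reduce to

$$\frac1{|v|}=[1+O(\epsilon)]\left[\frac1{\sigma Y}+\frac1u\right],\qquad Y=[1+O(\epsilon)]\,\Gamma(z,\mu)+O(\epsilon).\tag{28}$$

Since $\Gamma\le\gamma$ and $\gamma\ge\gamma_{\min}$, this proves Eq. (15) for $\epsilon<\epsilon_0$.

For $\epsilon\ge\epsilon_0$ the right hand side of Eq. (15) is at least $u$, provided $K\ge1/(\gamma_{\min}\epsilon_0^{3/2})$. The inequality then follows from $|v|<u$, which completes the proof.

## V. LOCATION IN THE SPECTRUM

From here on $a$ and $b$ are fixed, and error terms may depend on them. As $E$ increases, the phases $(\theta_a,\theta_b)$ of Eq. (21), taken modulo $\pi$, move uniformly along a straight line on a torus. The closure $\mathcal L$ of this line is the whole torus if $a/b$ is irrational, and a closed line otherwise.

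### A. Phases which allow a negative velocity

By Eq. (25), $\theta_c\equiv F(z_c,\mu_c)$ modulo $\pi$, where

$$F(z,\mu)=\arg\left[\mathrm{Bi}'+\mu\,\mathrm{Bi}-i(\mathrm{Ai}'+\mu\,\mathrm{Ai})\right],\qquad \partial_\mu F=-\frac1{\pi P},\qquad\partial_zF=-\frac{z-\mu^2}{\pi P}.\tag{29}$$

On the closure of $R$ we have $0<F<\pi$, because $\mathrm{Ai}'^2-z\,\mathrm{Ai}^2=\int_z^\infty\mathrm{Ai}^2>0$. The boundary value $\Phi(\mu)=F(\mu^2,\mu)$ decreases strictly with $\mu$. The Airy asymptotics give $\Phi(-\infty)=\pi$ and $\Phi(\infty)=0$, while $\Phi(0)=\pi/6$.

To a point of $R$ we assign the phases $F_a=F(z/r^2,-\mu/r)$ and $F_b=F(z,\mu)$. The image of $R$ is the open region $\Omega$ of the square $(0,\pi)^2$ enclosed by the two axes and the decreasing curve

$$(\theta_a,\theta_b)=\big(\Phi(-\mu/r),\,\Phi(\mu)\big),\qquad-\infty<\mu<\infty .\tag{30}$$

To verify this, note that the level curves of $F_b$ solve $d\mu/dz=\mu^2-z$. On the boundary of $R$ they satisfy $d(z-\mu^2)/dz=1$, so each enters $R$ once and never leaves. Along such a curve $F_a$ decreases strictly, by Eq. (29). On it $\mu=-\psi_b'/\psi_b$ with $\sin\theta_b>0$, so $\mu$ eventually becomes negative, and then $F_a\le F(z/r^2,0)\to0$. Each level curve is thus mapped one to one onto the segment from the curve (30) to the axis $\theta_a=0$.

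Every line $\mathcal L$ meets $\Omega$. Having positive slope, it crosses the axis $\theta_b=0$, and just above the crossing it lies in $\Omega$.

### B. Existence of the states

Take a point $(z,\mu)$ of $R$ and phases near the corresponding $(F_a,F_b)$. The two decaying solutions match when their outward logarithmic derivatives add up to zero. By Eqs. (21) and (22) this sum is a continuous function equal to $\chi\sigma[S+O(\epsilon)]$, where $S=\mu_b+r\mu_a$. At the chosen point $S=0$ and

$$\frac{\partial S}{\partial\theta_a}=-\pi rP_a,\qquad\frac{\partial S}{\partial\theta_b}=-\pi P_b,\qquad\frac{\partial S}{\partial z}=-(1+r^{-3})(z-\mu^2).$$

All three derivatives are negative. The intermediate value theorem now gives two statements for large energies.

(i) Suppose the phases at energy $E_0$ lie within a small distance $\delta$ of $(F_a,F_b)$. Varying $E$ at fixed $z$, we find a negative velocity state with energy $E_0+O(\delta+\epsilon)$ and parameters $z$ and $\mu+O(\delta+\epsilon)$.

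(ii) Suppose the phases at energy $E$ lie in a fixed compact part of $\Omega$. Varying $z$ at fixed $E$, we find a negative velocity state of exactly this energy.

There is also a converse.

(iii) Along any sequence of negative velocity states with $E\to\infty$, the phases approach the closure of $\Omega$. For bounded $z$ this follows from Eqs. (24) and (25). For $z\to\infty$, the side with $\nu_c\ge0$ has $|\sin\theta_c|=|\mathrm{Ai}'+\mu_c\mathrm{Ai}|/\sqrt{P_c}\to0$, and both axes belong to that closure.

States with $z\to\infty$ have $v/\sigma\to0$ by Sec. IV C. Statement (i) and Eqs. (25) and (28) therefore give, for every step,

$$\limsup_{E\to\infty}\frac{-v}{\sigma}=\max\{\Gamma(z,\mu):(z,\mu)\in R,\ (F_a,F_b)\in\mathcal L\}>0 .\tag{31}$$

Let $\rho$ be the limit, as $E\to\infty$, of the fraction of energies in $[0,E]$ at which a negative velocity state exists. The phases are uniformly distributed on $\mathcal L$, by periodicity or by Weyl's theorem. The boundary of $\Omega$ has zero area and meets a closed line $\mathcal L$ in finitely many points. Statements (ii) and (iii) thus show that the limit exists and that

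$$\rho=\frac{|\mathcal L\cap\Omega|}{|\mathcal L|}>0,\tag{32}$$

where $|\cdot|$ denotes area for irrational $a/b$ and length for rational $a/b$.

## VI. DEPENDENCE ON THE BACKGROUND MAGNETIC FIELD

### A. $B=0$

For $a=b$ the denominator of $\Gamma$ is even in $\mu$ and increases with $|\mu|$. The maximum lies at $\mu=0$, and tabulated values of the Airy functions give

$$\gamma(1)=\frac1{\pi^2}\max_{z>0}\frac{z}{\mathrm{Ai}'(z)^2+\mathrm{Bi}'(z)^2}\approx0.154\qquad(z\approx0.63).\tag{33}$$

At this point $F_a=F_b$, so statement (i) applies with $\delta=0$ at $E_0=b(n+\frac12-F_b/\pi)$. By Eq. (28), just below every high Landau level there is a state with

$$-v=[1+O(\epsilon)]\left[\frac1{\gamma\sigma}+\frac1u\right]^{-1}.\tag{34}$$

The term $1/u$ is of relative order $\sqrt\epsilon$, which exceeds the error. Both terms of the bound (15) are therefore optimal. In ordinary units the leading one is $-v\approx0.22\,l_B\omega_c\,(E/\hbar\omega_c)^{1/6}$, with $l_B$ the magnetic length and $\omega_c$ the cyclotron frequency.

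The line $\mathcal L$ is the diagonal, which leaves $\Omega$ at $(\pi/6,\pi/6)$. Hence $\rho=1/6$. This particular value is implicit in the semiclassical spectrum of Ref. [12].

### B. $0<B<B_0$

Suppose that $a/b$ is irrational, and let $(F_a,F_b)$ belong to a maximum of $\Gamma$. At $E_0=b(n+\frac12-F_b/\pi)$ we have $\theta_b\equiv F_b$. For irrational $\omega$ and real $\beta$, the number $n\omega-\beta$ lies within $3/n$ of an integer for infinitely many positive integers $n$ [18]. Taking $\omega=b/a$, we get $\theta_a\equiv F_a+O(1/n)$ infinitely often.

Statement (i) then yields an infinite sequence of states obeying Eq. (34), so the bound is again optimal in both terms. Equation (32) becomes

$$\rho=\rho_{\rm irr}(r)=\frac1{\pi^3}\int_{-\infty}^{\infty}\frac{\Phi(-\mu/r)}{P(\mu^2,\mu)}\,d\mu .\tag{35}$$

This is always larger than $1/36$, since $\Omega$ contains the square $(0,\pi/6)^2$.

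If $a/b=n_a/n_b$ in lowest terms, $\mathcal L$ is the line

$$n_b\theta_b-n_a\theta_a\equiv\tfrac\pi2(n_b-n_a)\pmod\pi .$$

The exponent $1/6$ is still exact, and the best prefactor is the constrained maximum in Eq. (31).

### C. Limiting behaviour for $B\to B_0$ and $B\to0$

For $r\to0$, the function $\Phi(-\mu/r)$ tends to $\pi$ for $\mu>0$ and to zero for $\mu<0$. Hence $\rho_{\rm irr}\to\Phi(0)/\pi=1/6$, while $\gamma$ diverges according to Eq. (20).

When $B\to0$ through nonzero values, the rational ratios have growing denominators, and their lines become uniformly distributed on the torus. Thus $\rho\to\rho_{\rm irr}(1)$ along every such sequence.

This limit is smaller than the value at $B=0$. For $\mu=\frac14,\frac12,1$, the power series of the Airy functions show that $\Phi(\mu)/\pi$ is below $0.09,\ 0.04,\ 0.004$ and that $\Phi(-\mu)/\pi$ is below $0.28,\ 0.42,\ 0.74$, respectively. At $r=1$ the curve (30) is decreasing and symmetric about the diagonal. Covering $\Omega$ with rectangles gives

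$$\rho_{\rm irr}(1)\le\frac1{36}+2\left[\frac{0.28-\frac16}{6}+0.14\cdot0.09+0.32\cdot0.04+0.26\cdot0.004\right]<0.12 .\tag{36}$$

An arbitrarily weak background field therefore lowers $\rho$ from $1/6$ to less than $0.12$. The reason is that at $B=0$ the Landau levels of the two sides are in resonance at all energies, whereas any $B\ne0$ detunes them at high enough energy.

## VII. CONCLUSIONS

We obtained an exact formula for the group velocity at a sign-changing magnetic step, and from it an explicit error bound for the classical snake orbit velocity. The nonclassical states of Ref. [3] obey the bound (15) at every such step. Their largest velocity grows as $E^{1/6}$, so that relative to the Fermi velocity it decays only as $E^{-1/3}$. The bound is attained to two orders for the symmetric step and for all irrational field ratios. We have not evaluated the absolute constant $K$ in its remainder. For every ratio a backward state exists at a positive fraction of all energies, and this fraction is discontinuous at zero background field.
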